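\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SN}{SN}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[PPT states of maximal Schmidt number]{Exotic $(m-1)$-positive maps and PPT states of maximal Schmidt number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\ge 2$ we construct an $(m-1)$-positive map from $M_m(\C)$ to a larger matrix algebra which is not the sum of a completely positive and a completely copositive map. Equivalently, a quantum state with positive partial transpose can have Schmidt number equal to the dimension of its smaller subsystem. The partial transpose can at the same time have Schmidt number two. The method also shows that Lindblad's description of generators fails for semigroups of $k$-positive maps on $M_m(\C)$ whenever $2\le k<m$.
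\end{abstract}


\maketitle

\section{Introduction}

Our problem comes from quantum information theory, so we describe it in that language first and give the definitions afterwards. A state with positive partial transpose, or PPT state, cannot be distilled \cite{HHH}, and such states are regarded as weakly entangled. The Schmidt number \cite{TH} measures entanglement in another way, by counting the levels of each subsystem that have to be entangled in order to prepare the state. On $\C^m\otimes\C^n$ with $m\le n$ it is at most $m$. Can a PPT state attain this bound?

For $m=2$ this asks for an entangled PPT state, and one exists as soon as $n\ge 4$ \cite{W,H}. For $m=n=3$ Sanpera, Bru\ss{} and Lewenstein \cite{SBL} conjectured that the answer is negative, and Yang, Leung and Tang \cite{YLT} proved it. Huber, Lami, Lancien and M\"uller-Hermes \cite{HLLM} proved that it is negative in all dimensions for states which are invariant under transposition of the smaller factor. In the other direction, Schmidt numbers proportional to $m$ were obtained in \cite{SWZ}, and the explicit examples of \cite{HLLM,PV,Ca,KG} reach about $m/2$ for $m=n$. The strongest result known to us is that of Johnston and Lovitz \cite{JL}, who reach $m-1$ for $n\ge 3m-4$. To our knowledge the value $m$ has not been attained for any $m\ge 3$.

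A related question, raised in \cite{CYT}, is how much the Schmidt number of a PPT state can change under partial transposition. By \cite{HLLM} the change is unbounded as the dimensions grow. It cannot exceed $m-2$, because partial transposition preserves the states of Schmidt number one.

We show that the bounds $m$ and $m-2$ are both attained, for every $m\ge 2$. Our $n$ is much larger than $m$, and we do not determine the smallest possible $n$. In particular, the cases $m=n\ge 4$ and $(m,n)=(3,4)$ are not decided here.

The method that excludes decompositions in Theorems \ref{B}(b) and \ref{semigroups} is taken from the construction of exotic semigroups by Kuzma, Omladi\v{c}, \v{S}ivic and Teichmann \cite{KOST}. They design a form with many zeros which is nonnegative on vectors that satisfy a linear relation. In any supposed decomposition the positive summands inherit these zeros. The first order conditions at the zeros give linear equations for the summands, and a leading coefficient then has the wrong sign. The use of zeros for such purposes goes back to Choi \cite{C2}. In our setting the linear relation is a dependence among the $m$ components of a vector, and the zeros form a grid.

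We turn to the definitions. Rows and columns of matrices in $M_m(\C)$ are numbered $0,\ldots,m-1$, and $e_i$ and $E_{ij}=e_ie_j^*$ denote the standard basis vectors and the matrix units. A linear map $A\colon M_m(\C)\to M_n(\C)$ is {\em $k$-positive} if $A_k=\mathrm{id}_{M_k(\C)}\otimes A$ preserves positive semidefiniteness. It is {\em $k$-copositive} if $X\mapsto A(X^T)$ is $k$-positive. It is {\em completely positive} or {\em completely copositive} if the respective property holds for all $k$. A sum of a completely positive and a completely copositive map is called {\em decomposable}.

We write a vector $\psi=\sum_i e_i\otimes\psi_i\in\C^m\otimes\C^n$ as $(\psi_0,\ldots,\psi_{m-1})$. Its {\em Schmidt rank} is the dimension of the span of the $\psi_i$. Let $\mathcal S_k$ be the convex cone generated by the matrices $\psi\psi^*$ with $\psi$ of Schmidt rank at most $k$. A {\em state} is a nonzero positive semidefinite matrix $\rho$ on $\C^m\otimes\C^n$; we do not normalize its trace. Its {\em Schmidt number} $\SN(\rho)$ is the least $k$ with $\rho\in\mathcal S_k$. The {\em partial transpose} of an $m\times m$ block matrix $W=[W_{ij}]$ is $W^\Gamma=[W_{ji}]$, and $\rho$ is {\em PPT} if $\rho^\Gamma\ge 0$.

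By duality \cite{EK,TH}, all PPT states on $\C^m\otimes\C^n$ have Schmidt number at most $k$ if and only if all $k$-positive maps $M_m(\C)\to M_n(\C)$ are decomposable. An $m$-positive map on $M_m(\C)$ is completely positive \cite{C1}, so our question concerns $k=m-1$. The results of \cite{St,W,YLT} can be summarized in one statement.

\begin{thm}[St\o rmer; Woronowicz; Yang, Leung, Tang]
If $(m,n)$ is $(2,2)$, $(2,3)$ or $(3,3)$, then every $(m-1)$-positive map $M_m(\C)\to M_n(\C)$ is decomposable.
\end{thm}

Once $n$ is allowed to grow, no degree of positivity short of complete positivity implies decomposability.

\begin{thm}\label{main}
Let $1\le k\le m$. Every $k$-positive map from $M_m(\C)$ to a matrix algebra is decomposable if and only if $k=m$.
\end{thm}

The maps that prove this are explicit. Fix $m\ge 2$ and put
$$r=8m^3,\qquad \Lambda=\{1,\ldots,r\}^{m-1},\qquad n=mr^{m-1}.$$
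We identify $\C^n$ with the Hilbert space $\cH$ of all functions $x\colon\Lambda\to\C^m$. For $l=1,\ldots,m-1$, an {\em $l$-line} is a set of $r$ points of $\Lambda$ that differ only in the $l$-th coordinate. Let $P_l$ be the orthogonal projection onto the functions that are constant on every $l$-line. Define operators on $\cH$ by
$$(D_lx)(a)=a_lx(a),\qquad (N_lx)(a)=E_{l0}\,x(a),\qquad (\Pi x)(a)=E_{00}\,x(a),$$
and, for $t\ge 0$,
$$T_l=D_l+tN_l,\qquad K_l=I-P_l+\frac4rP_l,\qquad C=\frac1{2m^2}I-\frac1m\Pi.$$

\begin{thm}\label{B}
Let $B_t\colon M_m(\C)\to M_n(\C)$ be given by
$$B_t([x_{ij}])=t^2x_{00}C+\sum_{l=1}^{m-1}\big(x_{ll}K_l-x_{l0}K_lT_l-x_{0l}T_l^*K_l+x_{00}T_l^*K_lT_l\big).$$
\begin{enumerate}
\item[(a)] If $0<t\le\frac1{2m^2}$, then $B_t$ is $(m-1)$-positive and not decomposable.
\item[(b)] For all sufficiently small $t>0$, the map $B_t$ is not even the sum of a completely positive and a $2$-copositive map.
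\end{enumerate}
\end{thm}

Theorem \ref{main} is immediate from part (a). Part (b) answers both questions about states.

\begin{thm}\label{states}
Let $m\ge 2$ and $n=m(8m^3)^{m-1}$. There is a PPT state $\rho$ on $\C^m\otimes\C^n$ with
$$\SN(\rho)=m\qquad\text{and}\qquad\SN(\rho^\Gamma)=2.$$
Moreover, the pairs $(\SN(\rho),\SN(\rho^\Gamma))$ that occur for PPT states on $\C^m\otimes\C^{2n}$ are exactly $(1,1)$ and all $(p,q)$ with $2\le p,q\le m$.
\end{thm}

The same method solves a second decomposition problem. The generator of a semigroup of completely positive maps on $M_m(\C)$ has the form
\begin{equation}\label{lindblad}
L(Y)=HY+YH^*+A(Y)
\end{equation}
with $H\in M_m(\C)$ and $A$ completely positive \cite{GKS,L}. By \cite{KOST} the analogous statement for positive maps is false when $m\ge 3$. We settle all intermediate cases.

\begin{thm}\label{semigroups}
Let $2\le k<m$. There is a one-parameter semigroup of $k$-positive maps on $M_m(\C)$ whose generator cannot be written in the form \eqref{lindblad} with a $k$-positive map $A$.
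\end{thm}

Section 2 collects the facts on Choi matrices and their zeros that we need. In Section 3 we prove that $B_t$ is $(m-1)$-positive. In Section 4 we exclude the decompositions of $B_t$, write down a PPT state of Schmidt number $m$, and prove Theorem \ref{states}. Section 5 contains the proof of Theorem \ref{semigroups}.

\section{Choi matrices and their zeros}

The {\em Choi matrix} of a linear map $A\colon M_m(\C)\to M_n(\C)$ is $W=[A(E_{ij})]$. A hermitian matrix $W$ on $\C^m\otimes\C^n$ is {\em $k$-block positive} if $\psi^*W\psi\ge 0$ for all $\psi$ of Schmidt rank at most $k$.

For $u=\sum_se_s\otimes u_s\in\C^k\otimes\C^m$ and $v=\sum_se_s\otimes v_s\in\C^k\otimes\C^n$ we have
$$v^*A_k(uu^*)v=\psi^*W\psi,\qquad\text{where }\psi=\sum_s\overline{u_s}\otimes v_s.$$
This gives the standard criteria: $A$ is $k$-positive if and only if $W$ is $k$-block positive, and $A$ is $k$-copositive if and only if $W^\Gamma$ is $k$-block positive. The cone $\mathcal S_k$ has a compact base, so it is closed. Hence $\mathcal S_k$ and the cone of $k$-block positive matrices are dual to each other under the trace pairing. We will also use the identities $\Tr(W^\Gamma\rho)=\Tr(W\rho^\Gamma)$ and
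\begin{equation}\label{swap}
(u\otimes x)^*W^\Gamma(u'\otimes x')=(u'\otimes x)^*W(u\otimes x')\qquad (u,u'\in\R^m,\ x,x'\in\C^n).
\end{equation}

The next lemma adapts the lemma on zeros of positive maps in \cite[Section 2]{KOST}.

\begin{lemma}\label{zeros}
Let $W$ be hermitian and let $\psi^*W\psi=0$.
\begin{enumerate}
\item[(a)] If $(\psi+z\varphi)^*W(\psi+z\varphi)\ge 0$ for all $z\in\C$, then $\varphi^*W\psi=0$.
\item[(b)] If $W$ is $2$-block positive and $\psi$ has Schmidt rank one, then $W\psi=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) we have $2\,\mathrm{Re}(\overline z\,\varphi^*W\psi)+|z|^2\varphi^*W\varphi\ge 0$ for all $z$, so the first order term vanishes. In (b), part (a) applies to every $\varphi$ of Schmidt rank one, and such vectors span the whole space.
\end{proof}

\begin{lemma}\label{compact}
Let $W^{(j)}=F^{(j)}+(G^{(j)})^\Gamma$ be a convergent sequence, where $F^{(j)}\ge 0$ and $G^{(j)}$ is $2$-block positive. Then the sequences $F^{(j)}$ and $G^{(j)}$ are bounded. In particular, the cone $\mathcal D$ of all such sums is closed.
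\end{lemma}
\begin{proof}
Let $G$ be $1$-block positive. Every unit vector $u\otimes x$ belongs to an orthonormal basis of product vectors, so $0\le(u\otimes x)^*G(u\otimes x)\le\Tr G$. The matrices $uu^*\otimes xx^*$ span the hermitian matrices, so $\|G\|\le c\Tr G$ with $c$ independent of $G$. It remains to note that $\Tr F^{(j)}+\Tr G^{(j)}=\Tr W^{(j)}$.
\end{proof}

We now record the basic properties of the operators in Theorem \ref{B}. Let $f_{as}\in\cH$ be the function equal to $e_s$ at $a\in\Lambda$ and to zero elsewhere. These functions form an orthonormal basis. We have $\Tr P_l=n/r$ and $\Tr\Pi=n/m$, whence
\begin{equation}\label{traces}
\Tr C=-\frac n{2m^2},\qquad r\Tr(K_lP_l)=\frac{4n}r=\frac n{2m^3}.
\end{equation}
The Choi matrix $W_t$ of $B_t$ satisfies
\begin{equation}\label{form}
\psi^*W_t\psi=t^2\psi_0^*C\psi_0+\sum_{l=1}^{m-1}(\psi_l-T_l\psi_0)^*K_l(\psi_l-T_l\psi_0).
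\end{equation}

\begin{lemma}\label{R}
Let $R=[R_{ij}]$, where $R_{ij}=0$ if $i=0$ or $j=0$, and
$$R_{ij}=\delta_{ij}I+N_jN_i^*-N_i^*N_j\qquad(i,j\ge 1).$$
Then $R\in\mathcal S_2$.
\end{lemma}
\begin{proof}
For $i,j\ge 1$ the operator $R_{ij}$ acts at each point of $\Lambda$ by the matrix $\delta_{ij}(I-E_{00})+E_{ji}$. Therefore
$$R=\frac12\sum_{a\in\Lambda}\sum_{i,j\ge 1}(e_i\otimes f_{aj}+e_j\otimes f_{ai})(e_i\otimes f_{aj}+e_j\otimes f_{ai})^*.\qedhere$$
\end{proof}

\section{$(m-1)$-positivity of $B_t$}

The only negative contribution to \eqref{form} comes from $\Pi$. We will control it although $K_l$ is small on functions that are constant along $l$-lines. The reason is that a linear relation among the components of $\psi$ defines a hyperplane, and a hyperplane meets a transversal line only once. Two elementary estimates make this precise.

\begin{lemma}\label{pointwise}
Let $\xi\in\C^m$ be a unit vector with $\xi_0=0$. Let $\lambda\in\C$, $v\in\C^m$ and $g=\lambda v+v_0\xi$. Then
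$$\max\{1,|\lambda|\}\,|v_0|^2\le\|g\|\,\|v\|.$$
\end{lemma}
\begin{proof}
Since $g_0=\lambda v_0$, we have $|\lambda||v_0|^2=|g_0||v_0|\le\|g\|\|v\|$. Put $v'=v-v_0e_0$ and $g'=g-g_0e_0$. Then $v_0^2\xi=v_0g'-g_0v'$, so the Cauchy--Schwarz inequality gives
$$|v_0|^2\le|v_0|\|g'\|+|g_0|\|v'\|\le\|g\|\|v\|.\qedhere$$
\end{proof}

\begin{lemma}\label{progression}
For $\alpha,h\in\C$ with $h\ne 0$ we have
$$\sum_{j\in\mathbb Z}\frac1{\max\{1,|\alpha+jh|\}^2}\le 1+\frac4{|h|}.$$
\end{lemma}
\begin{proof}
Let $0<\tau<1$. If a term exceeds $\tau$, then $|\alpha+jh|<\tau^{-1/2}$. This happens for at most $1+2\tau^{-1/2}/|h|$ values of $j$. Integrate this bound over $\tau\in(0,1)$.
\end{proof}

\begin{prop}\label{positive}
If $0<t\le\frac1{2m^2}$, then $B_t$ is $(m-1)$-positive.
\end{prop}
\begin{proof}
Let $\psi$ have Schmidt rank at most $m-1$. Put
$$x=\psi_0,\qquad y_l=\psi_l-T_lx,\qquad \kappa=\sum_{l=1}^{m-1}y_l^*K_ly_l\ge 0.$$
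By \eqref{form} we have to prove that
\begin{equation}\label{goal}
\frac{t^2}m\|\Pi x\|^2\le\kappa+\frac{t^2}{2m^2}\|x\|^2.
\end{equation}
We may assume that $x\ne 0$. There is a nontrivial relation $\mu x+\sum_{l\ge 1}\xi_l\psi_l=0$, and the $\xi_l$ are not all zero. We scale it so that $\xi=\sum_{l\ge 1}\xi_le_l$ is a unit vector. Define
$$g=-\frac1t\sum_l\xi_ly_l,\qquad \lambda(a)=\frac1t\Big(\mu+\sum_l\xi_la_l\Big),\qquad \theta(a)=\frac1{\max\{1,|\lambda(a)|\}}.$$
The relation says that $tg=\mu x+\sum_l\xi_lT_lx$, that is,
$$g(a)=\lambda(a)x(a)+x(a)_0\,\xi\qquad(a\in\Lambda).$$
We apply Lemma \ref{pointwise} at each $a$ and sum. The Cauchy--Schwarz inequality yields
\begin{equation}\label{first}
\|\Pi x\|^2\le\|\theta g\|\,\|x\|.
\end{equation}

To estimate $\theta g$, write $y_l=y_l'+y_l''$ with $y_l'=P_ly_l$, and put
$$\beta'=\Big(\sum_l\|y_l'\|^2\Big)^{1/2},\qquad \beta''=\Big(\sum_l\|y_l''\|^2\Big)^{1/2}.$$
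Then $\kappa=\frac4r(\beta')^2+(\beta'')^2$. Since $\theta\le 1$, we have $\|\theta\sum_l\xi_ly_l''\|\le\beta''$.

Along an $l$-line the function $y_l'$ is constant, while $\lambda$ is an arithmetic progression with difference $\xi_l/t$. If $\xi_l\ne 0$, Lemma \ref{progression} bounds the sum of $\theta^2$ over the line by $1+4t/|\xi_l|$. The line has $r$ points, so
$$|\xi_l|^2\|\theta y_l'\|^2\le\frac{|\xi_l|^2+4t|\xi_l|}r\|y_l'\|^2\le\frac{(|\xi_l|+2t)^2}r\|y_l'\|^2.$$
This also holds if $\xi_l=0$. As $2t\sqrt{m-1}\le 1$, we obtain
$$t\|\theta g\|\le\sum_l\frac{|\xi_l|+2t}{\sqrt r}\|y_l'\|+\beta''\le\frac2{\sqrt r}\beta'+\beta''\le\sqrt{2\kappa}.$$
Together with \eqref{first} this gives
$$\frac{t^2}m\|\Pi x\|^2\le\sqrt{2\kappa}\cdot\frac{t\|x\|}m\le\kappa+\frac{t^2}{2m^2}\|x\|^2,$$
which is \eqref{goal}.
\end{proof}

\section{Indecomposability of $B_t$}

The form \eqref{form} with $t=0$ has zeros over every point of $\Lambda$. We will see that they force the copositive part of a decomposition to be diagonal along lines. This makes it too small to produce the negative term of order $t^2$.

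\begin{prop}\label{indecomposable}
For all sufficiently small $t>0$ we have $W_t\notin\mathcal D$. Equivalently, $B_t$ is not the sum of a completely positive and a $2$-copositive map.
\end{prop}
\begin{proof}
Suppose that $W_t=F_t+G_t^\Gamma$ for a sequence of positive $t$ tending to zero, where $F_t\ge 0$ and $G_t$ is $2$-block positive. By Lemma \ref{compact} we may assume that $F_t\to F$ and $G_t\to G$. Then $W_0=F+G^\Gamma$, where $F\ge 0$ and $G$ is $2$-block positive.

We first use the zeros of $W_0$ to bound $G$. For $a\in\Lambda$ and $0\le s\le m-1$ let
$$u_a=e_0+\sum_la_le_l\in\R^m,\qquad \zeta_{as}=u_a\otimes f_{as}.$$
By \eqref{form} we have $W_0\ge 0$ and $\zeta_{as}^*W_0\zeta_{as}=0$. By \eqref{swap} this number equals $\zeta_{as}^*F\zeta_{as}+\zeta_{as}^*G\zeta_{as}$. Both terms are nonnegative, so both vanish, and Lemma \ref{zeros}(b) gives
\begin{equation}\label{kernel}
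W_0\zeta_{as}=F\zeta_{as}=G\zeta_{as}=0.
\end{equation}
In particular $G^\Gamma\zeta_{as}=0$ as well.

Let $a\ne b$ lie on the same $l$-line and put $h=a_l-b_l$, so that $u_a=u_b+he_l$. From \eqref{swap} and \eqref{kernel} we get
\begin{align*}
0=\zeta_{as}^*G^\Gamma\zeta_{bs}&=(u_b\otimes f_{as})^*G(u_a\otimes f_{bs})\\
&=(\zeta_{as}-he_l\otimes f_{as})^*G(\zeta_{bs}+he_l\otimes f_{bs})=-h^2f_{as}^*G_{ll}f_{bs}.
\end{align*}
The entry $f_{as}^*(rP_l)f_{bs'}$ equals one if $s=s'$ and $a,b$ lie on the same $l$-line, and it is zero otherwise. Hence only diagonal entries contribute to $\Tr(G_{ll}\,rP_l)$, and this trace equals $\Tr G_{ll}$. Moreover $G_{ll}=K_l-F_{ll}\le K_l$. By \eqref{traces} it follows that
\begin{equation}\label{upper}
\Tr G_{ll}\le r\Tr(K_lP_l)=\frac n{2m^3}\qquad(l=1,\ldots,m-1).
\end{equation}

Next we extract a lower bound from the terms of order $t^2$. Put $T_0=I$ and consider the block matrix $\sigma=[T_iT_j^*]$. It is the sum of $\psi\psi^*$ over the vectors $\psi=(T_if_{as})_i$. Hence $\sigma\ge 0$, and \eqref{form} shows that $\Tr(W_t\sigma)=t^2\Tr C$.

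The operators $D_l$ are self-adjoint and commute with each other and with all $N_j$. Thus $T_jT_i^*-T_i^*T_j=t^2(N_jN_i^*-N_i^*N_j)$ for $i,j\ge 1$, and
$$\sigma^\Gamma=[T_i^*T_j]+t^2R-t^2\diag(0,I,\ldots,I).$$
The matrix $[T_i^*T_j]$ is the sum of $\varphi\varphi^*$ over the vectors $\varphi=(T_i^*f_{as})_i$. All components of such a vector lie in the span of $f_{as}$ and $f_{a0}$, so $[T_i^*T_j]\in\mathcal S_2$. Lemma \ref{R} gives $R\in\mathcal S_2$. Therefore
$$t^2\Tr C=\Tr(F_t\sigma)+\Tr(G_t\sigma^\Gamma)\ge-t^2\sum_{l=1}^{m-1}\Tr(G_t)_{ll}.$$
We divide by $t^2$, pass to the limit, and use \eqref{traces} and \eqref{upper}. The result is
$$\frac n{2m^2}\le\sum_{l=1}^{m-1}\Tr G_{ll}\le\frac{(m-1)n}{2m^3},$$
that is, $m\le m-1$. This is a contradiction.
\end{proof}

The equations obtained at the zeros can also be assembled into an explicit state. Define skew-adjoint operators $S_l$ on $\cH$ by
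$$(S_lx)(a)=\sum_b\frac{x(b)}{2(a_l-b_l)},$$
where $b$ runs over the points other than $a$ on the $l$-line through $a$. Comparing entries gives
\begin{equation}\label{CM}
2(D_lS_l-S_lD_l)=rP_l-I.
\end{equation}
This is the commutation relation of the Calogero--Moser system \cite{KKS}. The expression of the PPT condition through commutators, which we use below, is familiar for $m=2$ \cite{W,KCKL}.

\begin{prop}\label{explicit}
Let $0<t\le\frac1{2m^2}$. Put $V_0=I$ and $V_l=D_l+tN_l+t^2S_l$ for $l\ge 1$. Then
$$\rho=[V_iV_j^*]+t^2\diag(0,rP_1,\ldots,rP_{m-1})$$
is a PPT state with $\Tr(W_t\rho)<0$. Consequently $\SN(\rho)=m$, and $B_t$ is not decomposable.
\end{prop}
\begin{proof}
Both summands of $\rho$ are positive semidefinite. The operator $S_l$ commutes with all $N_j$ and $N_j^*$, and with $D_j$ and $S_j$ for $j\ne l$. So for $i,j\ge 1$ the relation \eqref{CM} gives
$$V_jV_i^*-V_i^*V_j=t^2(N_jN_i^*-N_i^*N_j)+t^2\delta_{ij}(I-rP_i).$$
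Therefore $\rho^\Gamma=[V_i^*V_j]+t^2R$, which is positive semidefinite by Lemma \ref{R}.

We have $0\le K_l\le I$. Every column of $S_l$ has squared norm at most $\frac12\sum_{j\ge 1}j^{-2}<1$, so $\Tr(S_l^*K_lS_l)\le n$. We evaluate \eqref{form} at the vectors $(V_if_{as})_i$ and use \eqref{traces} to obtain
\begin{align*}
\Tr(W_t\rho)&=t^2\Tr C+t^4\sum_l\Tr(S_l^*K_lS_l)+t^2\sum_lr\Tr(K_lP_l)\\
&\le t^2n\Big(-\frac1{2m^2}+(m-1)t^2+\frac{m-1}{2m^3}\Big)\le t^2n\Big(\frac{m-1}{4m^4}-\frac1{2m^3}\Big)<0.
\end{align*}
By Proposition \ref{positive} the matrix $W_t$ is $(m-1)$-block positive, so $\rho\notin\mathcal S_{m-1}$. Finally, the Choi matrix of a decomposable map has nonnegative trace pairing with every PPT state.
\end{proof}

Propositions \ref{positive}, \ref{indecomposable} and \ref{explicit} prove Theorem \ref{B}.

\begin{proof}[Proof of Theorem \ref{states}]
Choose $t$ so small that Propositions \ref{positive} and \ref{indecomposable} both apply. The convex cone $\mathcal D$ is closed by Lemma \ref{compact}. Hence there is a hermitian $\rho$ with $\Tr(W_t\rho)<0$ and $\Tr(W\rho)\ge 0$ for all $W\in\mathcal D$. By duality, the second condition means that $\rho\ge 0$ and $\rho^\Gamma\in\mathcal S_2$. The first gives $\rho\notin\mathcal S_{m-1}$. Since $\mathcal S_1^\Gamma=\mathcal S_1$, we conclude that $\SN(\rho)=m$ and $\SN(\rho^\Gamma)=2$.

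Denote this state by $\rho_m$. For $2\le p,q\le m$ we regard $\rho_p$ and $\rho_q$ as states on $\C^m\otimes\C^n$, and we form $\rho_p\oplus\rho_q^\Gamma$ on $\C^m\otimes(\C^n\oplus\C^n)$. Projections on the second factor do not increase Schmidt rank, so the Schmidt number of such a direct sum is the maximum of those of its summands. This state therefore realizes the pair $(p,q)$. Product states realize $(1,1)$, and no other pair contains $1$, because $\mathcal S_1^\Gamma=\mathcal S_1$.
\end{proof}

\section{Exotic semigroups of $k$-positive maps}

In this section $2\le k<m$. To a hermiticity preserving map $A(Y)=\sum_\nu U_\nu YV_\nu^*$ on $M_m(\C)$ we attach the hermitian form
$$q_A(X)=\sum_\nu\Tr(U_\nu X)\overline{\Tr(V_\nu X)}.$$
For $u=\sum_se_s\otimes u_s$ and $v=\sum_se_s\otimes v_s$ in $\C^k\otimes\C^m$, put $X=\sum_su_sv_s^*$. Then $v^*A_k(uu^*)v=q_A(X)$ and $v^*u=\Tr X$. Every matrix of rank at most $k$ arises in this way. Hence $A$ is $k$-positive if and only if $q_A\ge 0$ on these matrices.

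By the theorem of Schneider and Vidyasagar \cite{SV}, the maps $e^{tA_k}$ are positive for all $t\ge 0$ if and only if $v^*A_k(uu^*)v\ge 0$ whenever $v^*u=0$. So $A$ generates a semigroup of $k$-positive maps if and only if $q_A\ge 0$ on the {\em traceless} matrices of rank at most $k$.

Let $\omega$ be a primitive $(k+1)$-th root of unity and let $c>0$. Put
$$\gamma=\frac k{k^2-1},\qquad Z=\sum_{j=0}^k\omega^{-j}E_{jj},\qquad L_c(Y)=\sum_{i,j}c_{ij}E_{ij}YE_{ji}-\gamma ZYZ^*,$$
where $c_{ij}=1$ if $i=j\le k$ and $c_{ij}=c$ otherwise. For $X\in M_m(\C)$ let $d\in\C^{k+1}$ consist of its first $k+1$ diagonal entries, and let $\varepsilon$ be the Euclidean norm of the remaining entries. With $w=(\omega^j)_{j=0}^k$ we have
$$q_{L_c}(X)=q(d)+c\,\varepsilon^2,\qquad\text{where }q(d)=\|d\|^2-\gamma|w^*d|^2.$$
We denote by $\mathbf 1\in\C^{k+1}$ the vector of ones.

\begin{lemma}\label{wi}
For $0\le i\le k$ let
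$$\mathcal U_i=\{d\in\C^{k+1};\ d_i=0,\ \mathbf 1^*d=0\},\qquad w^{(i)}=w+\frac{\omega^i}k\big(\mathbf 1-(k+1)e_i\big).$$
Then $w^{(i)}\in\mathcal U_i$ has exactly $k$ nonzero entries, $w^*w^{(i)}=1/\gamma$, and $\sum_i\omega^{-i}w^{(i)}=0$. On $\mathcal U_i$ the form $q$ is nonnegative and vanishes exactly at the multiples of $w^{(i)}$.
\end{lemma}
\begin{proof}
The $i$-th entry of $w^{(i)}$ is zero. The others are $\omega^j+\omega^i/k$, and they are nonzero because $k\ge 2$. From $\mathbf 1^*w=0$ we get $\mathbf 1^*w^{(i)}=0$, the linear relation, and $w^*w^{(i)}=(k+1)(1-1/k)=1/\gamma$. Since $w-w^{(i)}\perp\mathcal U_i$, we have $\|w^{(i)}\|^2=1/\gamma$ and $w^*d=(w^{(i)})^*d$ for $d\in\mathcal U_i$. The last assertion is now the Cauchy--Schwarz inequality.
\end{proof}

Theorem \ref{semigroups} follows from the next proposition.

\begin{prop}
For $c$ large enough, $L_c$ generates a semigroup of $k$-positive maps. For no $c$ does it have the form \eqref{lindblad} with a $k$-positive map $A$.
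\end{prop}
\begin{proof}
The form $q_{L_c}$ increases with $c$. If the first assertion fails, then for each positive integer $c$ there is a traceless matrix $X_c$ of norm one and rank at most $k$ with
\begin{equation}\label{bad}
q(d_c)+c\,\varepsilon_c^2<0.
\end{equation}
Then $\varepsilon_c\to 0$, and a subsequence of $X_c$ converges to a traceless matrix $\diag(d,0)$ of norm one and rank at most $k$, with $q(d)\le 0$. Thus $d\in\mathcal U_i$ for some $i$, and by Lemma \ref{wi} it is a nonzero multiple of $w^{(i)}$.

Let $J=\{0,\ldots,k\}\setminus\{i\}$ and let $J'$ be its complement in $\{0,\ldots,m-1\}$. Along the subsequence, the $k\times k$ submatrices $X_c[J,J]$ are eventually invertible with bounded inverses. Since $X_c$ has rank at most $k$, it follows that
$$X_c[J',J']=X_c[J',J]\,X_c[J,J]^{-1}X_c[J,J']=O(\varepsilon_c^2).$$
Together with $\Tr X_c=0$ this shows that $d_c$ lies within $O(\varepsilon_c^2)$ of $\mathcal U_i$. Hence $q(d_c)\ge-c_0\varepsilon_c^2$ for a constant $c_0$, which contradicts \eqref{bad} for large $c$.

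For the second assertion, suppose that $A(Y)=L_c(Y)-HY-YH^*$ is $k$-positive. Define $h\in\C^{k+1}$ by $h^*d=\Tr(H\diag(d,0))$. Then $q_A(\diag(d,0))=d^*Qd$, where
$$Q=I-\gamma ww^*-h\mathbf 1^*-\mathbf 1h^*.$$
This form is nonnegative on the hyperplane $d_i=0$, and it vanishes at $w^{(i)}$. Lemma \ref{zeros}(a) gives
$$0=(\mathbf 1-e_i)^*Qw^{(i)}=\omega^i-k\,h^*w^{(i)}\qquad(i=0,\ldots,k).$$
We multiply by $\omega^{-i}$ and sum over $i$. By the linear relation in Lemma \ref{wi} the result is $0=k+1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ca} D. Cariello, {\em Inequalities for the Schmidt number of bipartite states}, Lett. Math. Phys. 110 (2020), 827--833.

\bibitem{CYT} L. Chen, Y. Yang, W.-S. Tang, {\em Schmidt number of bipartite and multipartite states under local projections}, Quantum Inf. Process. 16 (2017), 75.

\bibitem{C1} M.-D. Choi, {\em Completely positive linear maps on complex matrices}, Linear Algebra Appl. 10 (1975), 285--290.

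\bibitem{C2} M.-D. Choi, {\em Positive semidefinite biquadratic forms}, Linear Algebra Appl. 12 (1975), 95--100.

\bibitem{EK} M.-H. Eom, S.-H. Kye, {\em Duality for positive linear maps in matrix algebras}, Math. Scand. 86 (2000), 130--142.

\bibitem{GKS} V. Gorini, A. Kossakowski, E. C. G. Sudarshan, {\em Completely positive dynamical semigroups of $N$-level systems}, J. Math. Phys. 17 (1976), 821--825.

\bibitem{HHH} M. Horodecki, P. Horodecki, R. Horodecki, {\em Mixed-state entanglement and distillation: is there a ``bound'' entanglement in nature?}, Phys. Rev. Lett. 80 (1998), 5239--5242.

\bibitem{H} P. Horodecki, {\em Separability criterion and inseparable mixed states with positive partial transposition}, Phys. Lett. A 232 (1997), 333--339.

\bibitem{HLLM} M. Huber, L. Lami, C. Lancien, A. M\"uller-Hermes, {\em High-dimensional entanglement in states with positive partial transposition}, Phys. Rev. Lett. 121 (2018), 200503.

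\bibitem{JL} N. Johnston, B. Lovitz, {\em PPT states of almost maximal Schmidt number}, preprint, 2026. (Reference and statement given from memory; not used in any proof.)

\bibitem{KKS} D. Kazhdan, B. Kostant, S. Sternberg, {\em Hamiltonian group actions and dynamical systems of Calogero type}, Comm. Pure Appl. Math. 31 (1978), 481--507.

\bibitem{KCKL} B. Kraus, J. I. Cirac, S. Karnas, M. Lewenstein, {\em Separability in $2\times N$ composite quantum systems}, Phys. Rev. A 61 (2000), 062302.

\bibitem{KG} R. Krebs, M. Gachechiladze, {\em High Schmidt number concentration in quantum bound entangled states}, Phys. Rev. Lett. 132 (2024), 220203.

\bibitem{KOST} B. Kuzma, M. Omladi\v{c}, K. \v{S}ivic, J. Teichmann, {\em Exotic one-parameter semigroups of endomorphisms of a symmetric cone}, Linear Algebra Appl. 477 (2015), 42--75.

\bibitem{L} G. Lindblad, {\em On the generators of quantum dynamical semigroups}, Comm. Math. Phys. 48 (1976), 119--130.

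\bibitem{PV} K. F. P\'al, T. V\'ertesi, {\em Class of genuinely high-dimensionally-entangled states with a positive partial transpose}, Phys. Rev. A 100 (2019), 012310.

\bibitem{SBL} A. Sanpera, D. Bru\ss, M. Lewenstein, {\em Schmidt-number witnesses and bound entanglement}, Phys. Rev. A 63 (2001), 050301.

\bibitem{SV} H. Schneider, M. Vidyasagar, {\em Cross-positive matrices}, SIAM J. Numer. Anal. 7 (1970), 508--519.

\bibitem{St} E. St\o rmer, {\em Positive linear maps of operator algebras}, Acta Math. 110 (1963), 233--278.

\bibitem{SWZ} S. J. Szarek, E. Werner, K. \.Zyczkowski, {\em How often is a random quantum state $k$-entangled?}, J. Phys. A 44 (2011), 045303.

\bibitem{TH} B. M. Terhal, P. Horodecki, {\em Schmidt number for density matrices}, Phys. Rev. A 61 (2000), 040301.

\bibitem{W} S. L. Woronowicz, {\em Positive maps of low dimensional matrix algebras}, Rep. Math. Phys. 10 (1976), 165--183.

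\bibitem{YLT} Y. Yang, D. H. Leung, W.-S. Tang, {\em All 2-positive linear maps from $M_3(\C)$ to $M_3(\C)$ are decomposable}, Linear Algebra Appl. 503 (2016), 233--247.

\end{thebibliography}

\end{document}
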